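\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[numbers,sort&compress]{natbib}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\re}{Re}

\title{Asymptotically Optimal Public Project Redistribution from One Polynomial: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider VCG redistribution for the public project problem with
$n$ agents and arbitrary real types in $[0,1]$. Guo recently proved
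that a deterministic, anonymous, strategy-proof mechanism can avoid
deficits and still guarantee a fraction $1-O(1/\log\log n)$ of the
first-best welfare. We give a much shorter proof, which also improves
the guarantee to $1-5/\log(n/2)$. The payments are read off from the
polynomial $\prod_j(z_j-\mu)$, where $\mu$ is the mean of
$z_1,\ldots,z_n$. Every monomial other than $z_1\cdots z_n$ omits a
variable, and so yields a term that can be charged to the omitted
agent without affecting her incentives. One application of the maximum
modulus principle bounds the remaining budget imbalance. The proof has
no iteration, no integrals, and no competing error terms. A separate
argument shows that a loss of order $1/\log n$ is unavoidable.
\end{abstract}

\section{Introduction}\label{sec:intro}

In the public project problem, a group has to choose whether to pay
for something that all its members will be able to use. The
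Vickrey--Clarke--Groves (VCG) mechanism makes the right choice and
gives nobody a reason to lie, but the money it collects is lost to the
group. A redistribution mechanism hands back part of that money while
preserving incentives and avoiding a deficit. Naroditskiy et
al.~\cite{naroditskiy2012} raised the question of whether, in a large
group, the loss can be made a vanishing fraction of the welfare at
every type profile. Guo~\cite{guo2026} recently proved that it can. We
give a simpler proof of his theorem, with a better rate.

\subsection{Problem description}\label{sec:model}

The model is that of~\cite{naroditskiy2012,guo2026}.

\begin{definition}[Public project problem]
A project of cost $1$ is proposed to $n\geq3$ agents. Agent $i$ has a
private type $\theta_i\in[0,1]$, which is her valuation if the project
is built. Otherwise her valuation is $1/n$, the cost share she saves.
\end{definition}

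Let $\theta_{-i}$ be the profile $\theta=(\theta_1,\ldots,\theta_n)$
with entry $i$ deleted, and put $s=\sum_j\theta_j$ and
$s_{-i}=s-\theta_i$. The \emph{efficient} decision is to build exactly
when $s\geq1$. It produces the first-best welfare
\[
 S(\theta)=V(s),\qquad\text{where}\quad V(t)=\max\{t,1\}.
\]

\begin{definition}[Groves mechanisms~\cite{groves1973,naroditskiy2012}]
\label{def:groves}
The mechanism with \emph{Groves term} $h:[0,1]^{n-1}\to\mathbb R$
takes the efficient decision for the reported profile $\theta$. It
charges agent $i$ the amount $h(\theta_{-i})-s_{-i}$ if the project is
built, and $h(\theta_{-i})-(n-1)/n$ if it is not.
\end{definition}

An agent of true type $t$ gets utility $t+s_{-i}-h(\theta_{-i})$ from
building and $1-h(\theta_{-i})$ from not building. Reporting $t$
selects the larger of the two, so every such mechanism is
dominant-strategy incentive compatible. It is deterministic, and it is
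anonymous if $h$ is a symmetric function. The charges add up to the
revenue
\begin{equation}\label{eq:revenue}
 L(\theta)=\sum_ih(\theta_{-i})-(n-1)S(\theta).
\end{equation}
We require $L(\theta)\geq0$ for all $\theta$, which is called
\emph{ex post weak budget balance}, or \emph{non-deficit}. As
in~\cite{guo2026}, individual rationality is not required and charges
may have either sign. The agents are left with $S(\theta)-L(\theta)$,
so the \emph{worst-case efficiency ratio} of the mechanism $M$ is
\[
 \alpha(M)=1-\sup_{\theta\in[0,1]^n}\frac{L(\theta)}{S(\theta)}.
\]

\subsection{Main result}\label{sec:mainresult}

Write $H_m=1+\frac12+\cdots+\frac1m$, and let $\log$ be the natural
logarithm.

\begin{theorem}[Asymptotic optimality for real types]\label{thm:asymptotic}
For every $n\geq3$, some mechanism $M_n$ on $[0,1]^n$ is
deterministic, anonymous, efficient, dominant-strategy incentive
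compatible and ex post weakly budget balanced, and satisfies
\[
 0\leq1-\alpha(M_n)\leq\frac5{H_{\lfloor n/2\rfloor}}
 \leq\frac5{\log(n/2)}.
\]
\end{theorem}

This contains the main theorem of~\cite{guo2026}, which asserts the
same properties with the bound $O(1/\log\log n)$. The whole proof is
in Sections~\ref{sec:construction} and~\ref{sec:mechanism}.

\section{Related Research}\label{sec:related}

\paragraph{VCG redistribution.}
Cavallo~\cite{cavallo2006} gave a general rule for returning VCG
revenue. Guo and Conitzer~\cite{guoconitzer2009} and
Moulin~\cite{moulin2009} found worst-case optimal rules for multi-unit
auctions. An older literature studies exact budget
balance~\cite{grovesloeb1975,laffontmaskin1980}. We use its basic
device: write the welfare as a sum of terms that each omit some agent,
and give each term to the agents it omits.

\paragraph{The public project problem, 2012 to 2023.}
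Naroditskiy et al.~\cite{naroditskiy2012} bounded the achievable ratio
from above, solved the case of three agents, and proposed estimating
an agent's missing report by resampling the others.
Guo~\cite{guo2019} obtained the ratio $(n+1)/(2n)$ for real types, and
a ratio tending to $1$ for rational types with bounded denominators.
Later work searched for mechanisms for small $n$ using neural
networks~\cite{wang2022,guo2023}.

\paragraph{The complex-analytic proof, 2026.}
The only earlier proof of asymptotic optimality for real types that we
know of is Guo's~\cite{guo2026}. It corrects a resampling estimate $m$
times. The residual is written as a Fourier integral and bounded by a
logarithmic integral, which is in turn bounded by the Poisson--Jensen
inequality in the half plane. The resulting estimate uses each agent's
own report, so three more lemmas measure the effect of removing that
report. This effect is bounded by a quantity exponential in $m$, and
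balancing the two errors gives the rate $1/\log\log n$.

\paragraph{Contribution.}
We simplify both halves of that argument. Our estimate never uses an
agent's own report, so the three removal lemmas and the balancing step
disappear. Our error is a derivative of a polynomial, so the maximum
modulus principle replaces the integrals and the Poisson--Jensen
inequality.

We keep three ideas from~\cite{guo2026}: exploiting the nonnegativity
of the reports through their analytic generating function, the scalar
inequality~\eqref{eq:scalar}, and a surcharge proportional to
$s_{-i}$. That paper also mentions an earlier proof of its error bound
that passed, as ours does, from reports on a grid to real reports.
Multiplying by the exponential of a polynomial with prescribed real
part, as we do in Lemma~\ref{lem:error}, is a classical technique in
function theory; see, for example,~\cite{helson1958}.

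\section{The Idea}\label{sec:idea}

By~\eqref{eq:revenue}, we want to write $S(\theta)$ as a sum of terms
that each omit an agent, up to an error much smaller than the mean
report $s/n$.

\paragraph{Resampling omits someone.}
Pick $n$ agents, with repetition allowed, and let $a_j$ count how
often agent $j$ is picked. Their reports total
$a\cdot\theta=\sum_ja_j\theta_j$. Either everyone is picked once, and
this total is $s$, or someone is left out. So it suffices to find a
combination $R(\theta)=\sum_ac_aV(a\cdot\theta)$ that is always small
but gives substantial weight to $a=(1,\ldots,1)$.

\paragraph{Choosing the weights.}
We take the $c_a$ to be the coefficients of $\prod_j(z_j-\mu)$, where
$\mu$ is the mean of the $z_j$. For three agents, solving for the term
$V(s)$ gives
\[
 S(\theta)=\frac14\sum_{j\neq k}V(2\theta_j+\theta_k)
           -\frac16\sum_jV(3\theta_j)+\frac94R(\theta),
\]
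and each term of the two sums omits an agent. The reason for this
choice is that, when the $z_j$ lie on the unit circle, the product is
exponentially small in $n$ unless $\mu$ is close to $0$. The maximum
modulus principle turns this into a bound on $R$.

\paragraph{Budget repair.}
The error $R$ may have either sign. A surcharge equal to the largest
deficit our bound allows makes the revenue nonnegative, at the price
of a factor of two.

\section{Constructing the Welfare Estimate}\label{sec:construction}

Fix $n\geq3$, and put $m=\lfloor n/2\rfloor$ and $\one=(1,\ldots,1)$.

\subsection{The polynomial}\label{sec:polynomial}

\begin{definition}[Weights and error]\label{def:weights}
With $\mu=(z_1+\cdots+z_n)/n$, define real numbers $c_a$ by
\[
 P(z)=\prod_{j=1}^n(z_j-\mu)=\sum_ac_a\,z_1^{a_1}\cdots z_n^{a_n},
\]
where $a$ runs over the vectors of $n$ nonnegative integers with sum
$n$. Set
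\[
 \kappa=c_{\one},\qquad R(\theta)=\sum_ac_aV(a\cdot\theta).
\]
\end{definition}

\begin{lemma}[Properties of $P$]\label{lem:P}
\leavevmode
\begin{enumerate}
\item[(a)] $\sum_ac_a=0$, and $\sum_ac_aa_j=0$ for every $j$.
\item[(b)] If $|z_1|=\cdots=|z_n|=1$, then $|P(z)|\leq(1-|\mu|^2)^m$.
\item[(c)] $\kappa\geq\frac25\cdot\frac{n-1}n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) These sums are $P$ and $\partial P/\partial z_j$ at $z=\one$,
where all $n\geq3$ factors of $P$ vanish.

(b) The numbers $|z_j-\mu|^2$ have mean $1-|\mu|^2\in[0,1]$. The
inequality of arithmetic and geometric means gives
$|P(z)|\leq(1-|\mu|^2)^{n/2}\leq(1-|\mu|^2)^m$.

(c) To obtain $z_1\cdots z_n$ when expanding $P$, we take $-\mu$ from
some $k$ factors, and these must supply the $k$ missing variables in
one of $k!$ orders. Hence
\[
 \kappa=\sum_{k\geq0}(-1)^kq_k,
 \qquad q_k=\binom nk\frac{k!}{n^k},
\]
with $q_k=0$ for $k>n$. Put $r_k=q_k-q_{k+1}=kq_k/n\geq0$, so that
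$r_0=0$ and $\kappa=r_2+r_4+\cdots$. Since $q_{k+1}\leq q_k$, we have
$r_{k+1}\leq\frac32r_k$ for $k\geq2$. Therefore
\[
 \frac{n-1}n=q_2=(r_2+r_3)+(r_4+r_5)+\cdots\leq\frac52\,\kappa.
 \qedhere
\]
\end{proof}

\subsection{The error}\label{sec:error}

\begin{lemma}[Error bound]\label{lem:error}
For every $\theta\in[0,1]^n$, we have $|R(\theta)|\leq s/(nH_m)$.
\end{lemma}

We need one fact from complex analysis.

\begin{quote}
\emph{Maximum modulus principle}~\cite[Theorem~10.24]{rudin1987}.
If $F$ is entire and $|F(w)|\leq1$ whenever $|w|=1$, then
$|F(w)|\leq1$ whenever $|w|\leq1$.
\end{quote}

\begin{proof}[Proof of Lemma~\ref{lem:error}]
\emph{Step 1: the error is a derivative.}
Both sides are continuous in $\theta$, so we may assume that
$\theta_j=x_j/N$ with integers $x_j\geq0$ and $N\geq1$. Let
$d_a=a\cdot x-N$, an integer, and define two polynomials with real
coefficients,
\[
 \psi(w)=\frac1n\sum_jw^{x_j},
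 \qquad
 f(w)=\sum_ac_aw^{|d_a|}.
\]
We have $V(a\cdot\theta)=(a\cdot\theta+1)/2+|d_a|/(2N)$, and by
Lemma~\ref{lem:P}(a) the first summand contributes nothing to
$R(\theta)$. Thus
\begin{equation}\label{eq:values}
 \psi(1)=1,\qquad\psi'(1)=Ns/n,\qquad
 f(1)=0,\qquad f'(1)=2NR(\theta).
\end{equation}

\smallskip\noindent\emph{Step 2: a bound on the unit circle.}
For either choice of sign, consider the entire function
\[
 F(w)=\psi(w)^2\exp\bigl(\pm H_mf(w)\bigr).
\]
Let $|w|=1$ and $y=1-|\psi(w)|^2\in[0,1]$. The numbers $w^d$ and
$w^{-d}$ have the same real part, so
\[
 \re f(w)=\re\sum_ac_aw^{d_a}
         =\re\bigl(w^{-N}P(w^{x_1},\ldots,w^{x_n})\bigr).
\]
The mean of the $w^{x_j}$ is $\psi(w)$, so Lemma~\ref{lem:P}(b) gives
$|\re f(w)|\leq y^m$. Hence
\[
 |F(w)|\leq(1-y)\exp(H_my^m)\leq1.
\]
The last inequality is clear for $y=1$, and for $y<1$ it follows from
\begin{equation}\label{eq:scalar}
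 H_my^m\leq\sum_{k=1}^m\frac{y^k}k\leq-\log(1-y).
\end{equation}

\smallskip\noindent\emph{Step 3: conclude.}
On the interval $[0,1]$ the function $F$ is real, and by the maximum
modulus principle it is at most $1=F(1)$. So $F'(1)\geq0$.
By~\eqref{eq:values}, this says
\[
 2N\Bigl(\frac sn\pm H_mR(\theta)\Bigr)\geq0,
\]
and the two signs together give the lemma.
\end{proof}

\subsection{The mechanism's estimate}\label{sec:estimate}

Let $\zeta(a)$ be the number of zero entries of $a$. As the $n$
entries sum to $n$, we have $\zeta(a)\geq1$ unless $a=\one$. We share
each term of $R$ with $a\neq\one$ equally among the agents it omits:
\[
 \phi(\theta_{-i})
 =-\frac1\kappa\sum_{a:\,a_i=0}\frac{c_a}{\zeta(a)}\,V(a\cdot\theta).
\]
The right-hand side does not involve $\theta_i$. Permuting the entries
of $a$ changes neither $c_a$ nor $\zeta(a)$, so $\phi$ is a symmetric
function and is the same for all agents. In the sum over agents, each
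$a\neq\one$ occurs $\zeta(a)$ times, and therefore
\begin{equation}\label{eq:sum}
 \sum_i\phi(\theta_{-i})
 =-\frac1\kappa\sum_{a\neq\one}c_aV(a\cdot\theta)
 =S(\theta)-\frac{R(\theta)}\kappa.
\end{equation}

\section{The Mechanism and Its Guarantee}\label{sec:mechanism}

\begin{definition}[Mechanism $M_n$]\label{def:mechanism}
Let $M_n$ be the mechanism with Groves term
\[
 h(\theta_{-i})=(n-1)\,\phi(\theta_{-i})+\frac{s_{-i}}{\kappa nH_m}.
\]
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:asymptotic}]
The function $h$ is symmetric, so by Section~\ref{sec:model} the
mechanism is deterministic, anonymous, efficient and dominant-strategy
incentive compatible. From~\eqref{eq:revenue}, \eqref{eq:sum} and
$\sum_is_{-i}=(n-1)s$,
\[
 L(\theta)=\frac{n-1}\kappa\Bigl(\frac s{nH_m}-R(\theta)\Bigr).
\]
Lemma~\ref{lem:error}, Lemma~\ref{lem:P}(c) and $s\leq S(\theta)$ now
give
\[
 0\leq L(\theta)\leq\frac{2(n-1)}{\kappa n}\cdot\frac s{H_m}
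 \leq\frac5{H_m}\,S(\theta).
\]
So $M_n$ is non-deficit and $0\leq1-\alpha(M_n)\leq5/H_m$. Finally,
$H_m\geq\log(m+1)\geq\log(n/2)>0$.
\end{proof}

\section{Discussion}\label{sec:discussion}

Nothing in this section is needed for Theorem~\ref{thm:asymptotic}.

\begin{remark}[Evaluation cost]\label{rem:cost}
The formula for $\phi$ has exponentially many terms, whereas the
mechanism of~\cite{guo2026} takes $n^{O(\log n)}$ operations. A
sparser polynomial trades rate for cost. For any integer
$1\leq m\leq\sqrt n/2$, replace $P$ by
\[
 \frac{z_1\cdots z_n}{n^{2m}}\sum\ \prod_{l=1}^m
 \frac{-(z_{i_l}-z_{j_l})^2}{2z_{i_l}z_{j_l}},
\]
summed over all sequences $i_1,j_1,\ldots,i_m,j_m$ of distinct agents.
This is a symmetric homogeneous polynomial of degree $n$ with at most
$3^mn^{2m}$ terms, and it satisfies Lemma~\ref{lem:P} for this $m$.
Part~(a) holds because it vanishes to second order at $\one$.
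For~(b), on the unit circle each factor equals
$\frac12|z_i-z_j|^2\geq0$, whose mean over all $n^2$ pairs is
$1-|\mu|^2$; now drop the distinctness condition. For~(c),
$\kappa=q_{2m}\geq1-2m^2/n\geq\frac12$. The rest of the proof is
unchanged and gives a ratio of at least $1-5/H_m$. Taking $m$ of order
$\log n$ recovers both the rate and the cost of~\cite{guo2026}.
\end{remark}

The rate in Theorem~\ref{thm:asymptotic} cannot be improved. To see
this we follow the standard method of summing the revenue against
weights that cancel every Groves term, used on two-valued profiles
in~\cite{walker1980,naroditskiy2012}. Our weights come from the top
term of a Hoeffding decomposition~\cite{hoeffding1948}.

\begin{proposition}[The rate is optimal]\label{prop:lower}
There is a constant $c>0$ such that, for all large $n$, every
non-deficit Groves mechanism $M$ has $1-\alpha(M)\geq c/\log n$.
\end{proposition}

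\begin{proof}
Let $k=\lceil2\log_2n\rceil$. Take independent $X_1,\ldots,X_n$ with
$k+X_j$ binomial with parameters $(2k,\frac12)$, and put
$\theta_j=(k+X_j)/(nk)\in[0,1]$ and $T=\sum_jX_j$. Then
$S(\theta)=1+T^+/(nk)\leq2$, where $T^+=\max\{T,0\}$. Fix a smooth
probability density $\beta$ supported in $[2\pi/3,4\pi/3]$. On this
interval, $\chi(u)=\E e^{\mathrm iuX_j}=\cos^{2k}(u/2)$ lies in
$[0,n^{-4}]$. Define
\[
 Z=\int\beta(u)\prod_j\bigl(e^{\mathrm iuX_j}-\chi(u)\bigr)\,\mathrm du,
 \qquad
 b(t)=\int\beta(u)e^{\mathrm iut}\,\mathrm du.
\]
Expanding the product shows that
$|Z-b(T)|\leq(1+n^{-4})^n-1\leq2n^{-3}$. Each factor has mean zero, so
$\E Z=0$ and $\E[Zh(\theta_{-i})]=0$ for all $i$.
By~\eqref{eq:revenue} and $0\leq L\leq2(1-\alpha(M))$,
\begin{equation}\label{eq:dual}
 \frac{n-1}{nk}\,\bigl|\E[ZT^+]\bigr|=\bigl|\E[ZL]\bigr|
 \leq2\bigl(1-\alpha(M)\bigr)\,\E|Z|.
\end{equation}

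Let $\rho_t=\Pr(T=t)=\binom{2nk}{nk+t}4^{-nk}$. Then
$\rho_t\leq\rho_0$, so $\rho_0\geq1/(2nk+1)$, and $\rho_t/\rho_0\to1$
for each fixed $t$ as $n\to\infty$. Replacing $Z$ by $b(T)$ therefore
changes $\E|Z|/\rho_0$ and $\E[ZT^+]/\rho_0$ by $O(k^2/n)$. Since
$\beta$ is smooth, $b(t)=O(|t|^{-3})$, and dominated convergence gives
\[
 \frac{\E|Z|}{\rho_0}\to\sum_{t\in\mathbb Z}|b(t)|<\infty,
 \qquad
 \frac{\E[ZT^+]}{\rho_0}\to\sum_{t\geq1}t\,b(t)
 =-\int\frac{\beta(u)}{4\sin^2(u/2)}\,\mathrm du\neq0.
\]
The last equality follows from $\sum_{t\geq1}tz^t=z/(1-z)^2$ with
$z=re^{\mathrm iu}$ and $r\uparrow1$. Dividing~\eqref{eq:dual} by
$\rho_0$ shows that, for large $n$, $1-\alpha(M)$ is at least a
positive absolute constant times $1/k$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Asymptotically optimal redistribution for the public project problem
follows from three elementary properties of $\prod_j(z_j-\mu)$ and the
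maximum modulus principle. The resulting mechanism loses a fraction
$O(1/\log n)$ of the first-best welfare, which is the best possible
order. We have not determined the best constant, and we do not know
whether this order can be reached by payments computable in
deterministic polynomial time.

\end{document}
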